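\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathsf M}
\newcommand{\ee}{\mathsf e}
\newcommand{\oo}{\mathsf o}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\title[Double phase obstacle problems]{The sharp topological condition for partial regularity in double phase obstacle problems}
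\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{35J50, 49N60, 58E20}

\begin{abstract}
We prove partial regularity for vector valued minimizers of double phase obstacle problems with $1<p<q\le p+\alpha$, provided the $j$-th homotopy group of the target is finite for $j\le p-1$ and trivial for $p-1<j\le q-1$. For every target violating this condition we construct, in all large dimensions, a minimizer that is discontinuous on a set of positive measure. We also lower the known bounds on the dimension of the singular set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
The purpose of this paper is to decide for which targets $\mm\subset\R^N$ partial regularity holds for the local minimizers $u\colon\Omega\to\mm$ of the double phase energy
\begin{equation}\label{G}
\mathcal G(u,\Omega):=\int_\Omega \big(|Du|_{x,u}^p+a(x)|Du|_{x,u}^q\big)\dx,\qquad |z|_{x,y}^2:=g_{kl}(x,y)\,b_{ij}(x,y)\,z^i_kz^j_l .
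\end{equation}
Here $\Omega\subset\R^n$ is open and bounded, $n\ge2$, and
\begin{equation}\label{pq}
0\le a(\cdot)\in C^{0,\alpha}(\Omega),\qquad \alpha\in(0,1],\qquad 1<p<q\le p+\alpha .
\end{equation}
The matrices $g,b$ are symmetric and, for some $0<\ell\le L$ and $\sigma\in(0,1]$,
\begin{equation}\label{gb}
\ell\,{\rm Id}\le g,\,b\le L\,{\rm Id},\qquad [g]_{0,\sigma,\Omega\times\mm}+[b]_{0,\sigma,\Omega\times\mm}\le L .
\end{equation}
Identity matrices give the model functional
\begin{equation}\label{H}
\mathcal H(u,\Omega):=\int_\Omega H(x,Du)\dx,\qquad H(x,z):=|z|^p+a(x)|z|^q .
\end{equation}
We call $\mm$ an \emph{admissible target} if it is compact and connected, and each of its points has an open neighbourhood $V\subset\R^N$ with a $C^{1,\sigma}$ diffeomorphism $\Psi\colon V\to V'$ such that $\Psi(\mm\cap V)=C\cap V'$ for some closed convex set $C$. Among compact connected sets, this covers
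\begin{enumerate}
\item[\texttt{a.}] closures of open subsets of $\R^N$ with $C^{1,\sigma}$ boundary;
\item[\texttt{b.}] $C^{1,\sigma}$ submanifolds with boundary, or with corners;
\item[\texttt{c.}] $C^{1,\sigma}$ submanifolds without boundary.
\end{enumerate}

The functional \eqref{H} goes back to Zhikov \cite{Z} and belongs to Marcellini's class of integrals with $(p,q)$-growth \cite{Ma}. Its unconstrained theory is due to Baroni, Colombo and Mingione \cite{BCM,CM1,CM2}. The range in \eqref{pq} is the natural one for bounded maps: beyond it, even bounded scalar minimizers can be discontinuous \cite{ELM,FMM}.

For constrained problems with $a\equiv0$, the works of Schoen and Uhlenbeck \cite{SU}, Hardt and Lin \cite{HL}, Luckhaus \cite{Lu} and Fuchs \cite{Fu} give partial regularity whatever the topology of the target. The double phase results all restrict the topology. C.~De Filippis and Mingione \cite{DM} treat $\mm=\mathbb S^{N-1}$ with $q<N$ and $q<p+\alpha$. Our starting point is the theorem of F.~De Filippis, Nastasi and Pacchiano Camacho \cite[Theorem 1.1]{DNP}. It gives partial $C^{1,\beta}$-regularity for \eqref{G} when $\mm$ is the closure of a $C^3$ domain, $g,b\in C^1$, and
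\[
q<p+\alpha,\qquad q<N-1,\qquad \pi_1(\mm)=\dots=\pi_{[q]}(\mm)=0,
\]
where $[q]$ is the integer part of $q$. The same paper treats \eqref{H} for submanifolds. In both works the topology enters through the singular projection of \cite{HL}, so one may wonder whether it is needed at all. We show that it is, and that the right hypothesis is
\begin{equation}\label{T}\tag{T}
\pi_j(\mm)\ \text{is finite for }1\le j\le p-1,\qquad \pi_j(\mm)=0\ \text{for }p-1<j\le q-1 .
\end{equation}
The second requirement concerns at most the group $\pi_{[p]}(\mm)$, and is void if $[p]=[q]$. We abbreviate
\[
\data\equiv(n,N,\ell,L,p,q,\alpha,\sigma,[a]_{0,\alpha},\mm).
\]

\begin{theorem}\label{t1}
Let $\mm$ be an admissible target satisfying \eqref{T}, and let $u\in W^{1,1}_\loc(\Omega,\mm)$ be a local minimizer of $\mathcal G$ under assumptions \eqref{pq}, \eqref{gb}. Then there are $\beta,\delta\in(0,1)$, depending only on $\data$, and a relatively closed set $\Sigma\subset\Omega$ such that
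\[
Du\in C^{0,\beta}_\loc(\Omega\setminus\Sigma,\R^{N\times n}),\qquad |\Sigma|=0 .
\]
The set $\Sigma$ consists of the points near which $u$ is not continuous. Moreover $H(\cdot,Du)\in L^{1+\delta}_\loc(\Omega)$ and
\begin{equation}\label{meas}
\mathscr H^{n-p(1+\delta)}(\Sigma)=0,\qquad \mathscr H^{n-q(1+\delta)}(\Sigma\cap\{a>0\})=0,
\end{equation}
where a nonpositive exponent means that the set is empty.
\end{theorem}

\noindent
Besides weakening the topological hypothesis, Theorem \ref{t1} includes the endpoint $q=p+\alpha$, imposes no separate relation between $q$ and $N$, and asks only for $C^{1,\sigma}$ targets and H\"older coefficients. Its converse is the following.

\begin{theorem}\label{t2}
Let $\mm$ be an admissible target and let $1<p<q\le p+1$. Assume that, for some integer $j\ge1$, either
\begin{enumerate}
\item[(i)] $p-1<j\le q-1$, $\pi_j(\mm)\ne0$ and $n\ge j+2$; or
\item[(ii)] $j\le p-1$, $\pi_j(\mm)$ is infinite and $n>q(p+1)/(q-p)$.
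\end{enumerate}
Let $\Omega=(0,1)^n$ and $\varepsilon\in(0,1)$. Then there are a Lipschitz function $a\ge0$ and a local minimizer $u\in W^{1,p}(\Omega,\mm)$ of $\mathcal H$ that is essentially discontinuous at every point of a set of measure larger than $1-\varepsilon$.
\end{theorem}

\noindent
Hence \eqref{T} is \emph{necessary and sufficient} for partial regularity to hold for all coefficients as in \eqref{pq}, in every dimension $n>q(p+1)/(q-p)$. If $p<2$, this is so in every dimension $n\ge3$. We do not claim that the threshold on $n$ in (ii) is optimal.

\begin{remark}
For $q<2$, condition \eqref{T} is empty. For $p<2\le q$ it says that $\mm$ is simply connected. For $2\le p<q<3$ it says that $\pi_1(\mm)$ is finite, which allows $\R\mathbb P^2$ and $SO(3)$. For $\mathbb S^{N-1}$, or a spherical shell in $\R^N$, it reads $q<N$, so this restriction cannot be removed from \cite{DM}. It is noted in \cite[Remark 1.1]{DNP} that the projection method needs $\mm$ to be $([q]-1)$-connected. Condition \eqref{T} is strictly weaker than that whenever $p\ge2$.
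\end{remark}

\noindent
The estimates \eqref{meas} have the same form as those of \cite{DM,DNP}. When the metric $g$ on the domain does not depend on $u$, we improve them to the bounds known for minimizing $p$- and $q$-harmonic maps. For variable exponent energies, a dimension reduction was carried out in \cite{D}.

\begin{theorem}\label{t3}
In the setting of Theorem \ref{t1}, let $g\equiv g(x)$. Then
\[
\dim_{\mathscr H}(\Sigma\cap\{a>0\})\le n-[q]-1 .
\]
If in addition $q<p+\alpha$, then $\dim_{\mathscr H}(\Sigma)\le n-[p]-1$. A negative bound means that the set is empty.
\end{theorem}

\begin{remark}
Theorems \ref{t1} and \ref{t3} apply to \eqref{H} on a Riemannian domain. In a chart with metric $\gamma$, that functional has the form \eqref{G} with $g=(\det\gamma)^{1/p}\gamma^{-1}$, $b={\rm Id}$ and modulating coefficient $(\det\gamma)^{(p-q)/(2p)}a$.
\end{remark}

Among recent related works, \cite{ADP} studies the density of smooth manifold valued maps in double phase spaces, with a Lavrentiev gap for exponents outside \eqref{pq}. Partial regularity for other vectorial double phase integrals is proved in \cite{CZ,JO}. The smoothness of the obstacle needed for optimal regularity of Dirichlet minimizers is the subject of \cite{Liu}.

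Let us describe the proofs. The main tool is Proposition \ref{rep}, which replaces $u$, on an arbitrary open set, by an $\mm$-valued map that is locally in $W^{1,q}$ and has controlled double phase energy. The map is built on generic skeleta, in the tradition of White \cite{W}, Luckhaus \cite{Lu}, Bethuel \cite{B1} and Hang and Lin \cite{HaL}. The idea that finite homotopy groups suffice for uniformly Lipschitz fillings is taken from Van Schaftingen's solution of the trace extension problem \cite{VS}. That problem also requires $\pi_{[p]-1}(\mm)=0$; we do not, because $u$ itself supplies the necessary null-homotopies. We never use the Euler--Lagrange system. As in \cite{Lu}, we glue a competitor across a thin annulus, and a mollification lets us freeze $a$, $g$ and $b$ at once. In Theorem \ref{t2}, topological defects are trapped in thin tubes by walls on which $a>0$. Case (ii) draws on Bethuel's obstruction to the extension of traces \cite{B2} and on the unbounded minimizers of Giaquinta \cite{Gia}.

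Section \ref{s2} contains notation and auxiliary lemmas. The replacement and Caccioppoli's inequality are in Section \ref{s3}. Theorems \ref{t1}, \ref{t3} and \ref{t2} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}, respectively.

\section{Preliminaries}\label{s2}
\subsection{Notation}
We write $B_r\equiv B_r(x_0)$ for balls in $\R^n$, $B^N_r(y)$ for \emph{closed} balls in $\R^N$, and $(u)_S:=\fint_Su\dx$. Suprema and oscillations of measurable maps are essential ones. Unless stated otherwise, $c\ge1$ depends only on $\data$. It depends on $a$ only through an upper bound for $[a]_{0,\alpha}$, and never on $\|a\|_{L^\infty}$. We fix a nonnegative radial mollifier $\phi$ supported in $B_1(0)$. The class $W^{1,s}(\Omega,\mm)$ consists of the maps of $W^{1,s}(\Omega,\R^N)$ with values in $\mm$ a.e.

\begin{definition}[Constrained local minimizer]
A map $u\in W^{1,1}_\loc(\Omega,\mm)$ with $H(\cdot,Du)\in L^1_\loc(\Omega)$ is a local minimizer of $\mathcal G$ if $\mathcal G(u,K)\le\mathcal G(v,K)$ for all $v\in W^{1,1}_\loc(\Omega,\mm)$ with $K:=\supp(u-v)\Subset\Omega$.
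\end{definition}

\subsection{The frozen integrand}
For $S\subset\Omega$ let $H_S^-(t):=t^p+(\inf_Sa)\,t^q$. On vectors and matrices such functions are evaluated at the Euclidean norm. The function $H^-_S$ is convex, grows when $S$ shrinks, and satisfies
\begin{equation}\label{hom}
\lambda^pH^-_S(t)\le H^-_S(\lambda t)\le\lambda^qH^-_S(t)\qquad\text{for }\lambda\ge1 .
\end{equation}
Let $S$ be a ball of radius $r\le2$ or a cube of side $r\le2$. By \eqref{pq},
\begin{equation}\label{freeze}
0\le H(x,t)-H^-_S(t)\le c\,(rt)^{q-p}\,t^p\qquad\text{for }x\in S .
\end{equation}
The Sobolev--Poincar\'e inequality, applied to each power, gives $\theta\equiv\theta(n,p)<1$ with
\begin{equation}\label{sp}
\fint_SH^-_S\Big(\frac{u-(u)_S}{r}\Big)\dx\le c\Big(\fint_SH^-_S(Du)^\theta\dx\Big)^{1/\theta}.
\end{equation}

Next fix $a_0\ge0$ and $(x_0,y_0)\in\Omega\times\mm$. Set $|z|_0:=|z|_{x_0,y_0}$, $H_0(t):=t^p+a_0t^q$ and
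\[
G_0(z):=H_0(|z|_0),\qquad \mathcal V(z_1,z_2):=H_0(|z_1|+|z_2|)^{1/2}\frac{|z_1-z_2|}{|z_1|+|z_2|}.
\]
The usual convexity inequalities for powers give
\begin{equation}\label{conv}
\begin{aligned}
\mathcal V^2(z_1,z_2)&\le c\,[G_0(z_1)-G_0(z_2)-\partial G_0(z_2)\cdot(z_1-z_2)],\\
H_0(z_1-z_2)&\le \mathcal V(z_1,z_2)\,H_0(|z_1|+|z_2|)^{1/2}.
\end{aligned}
\end{equation}

\begin{lemma}[Reference estimates]\label{ref}
Let $h$ have finite energy and minimize $\int_{B_R}G_0(Dh)\dx$ among $\R^N$-valued maps with the same trace. There are $c$ and $\mu\in(0,1)$, independent of $a_0$, such that for $\varrho\le3R/4$
\[
\sup_{B_{3R/4}}H_0(Dh)+\Big(\frac R\varrho\Big)^\mu\fint_{B_\varrho}H_0\big(Dh-(Dh)_{B_\varrho}\big)\dx\le c\fint_{B_R}H_0(Dh)\dx .
\]
\end{lemma}
\noindent
Linear changes of variables in $\R^n$ and $\R^N$ reduce $|\cdot|_0$ to the Euclidean norm. The lemma is then \cite[Lemma 5.8 and Theorem 6.4]{DSV}, with the excess rewritten through the second line of \eqref{conv}. It is used in this form in \cite{DNP}.

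\subsection{Useful results}
From now on $\mm$ is an admissible target. Condition \eqref{T} is not needed in this subsection.

\begin{lemma}[Retractions]\label{retr}
There are $\omega_0,d_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let $y_0\in\mm$, $\omega\le\omega_0$, and let $b_0$ be symmetric with $\ell\,{\rm Id}\le b_0\le L\,{\rm Id}$. There is $P\colon B^N_\omega(y_0)\to\mm$ that fixes the points of $\mm\cap B^N_\omega(y_0)$ and is $(1+c\omega^\sigma)$-Lipschitz for the norm defined by $b_0$.
\item[(ii)] There is a Lipschitz retraction $\Pi$ of $O:=\{y:\dist(y,\mm)<2d_0\}$ onto $\mm$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take a chart $\Psi$ at $y_0$ from a fixed finite atlas. Composing with an affine map, we may assume $\Psi(y_0)=y_0$ and $D\Psi(y_0)={\rm Id}$. Then $\Psi$ and $\Psi^{-1}$ are defined on a ball of uniform radius about $y_0$, and their differentials are within $c\omega^\sigma$ of the identity on $B^N_{c\omega}(y_0)$. Let $P_C$ be the $b_0$-nearest point projection onto the convex set $C$, and put $P:=\Psi^{-1}\circ P_C\circ\Psi$.

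(ii) Cover $\mm$ by balls $B^N_{\omega_0/4}(y_i)$, $i\le k$, with maps $P_i$ as in (i) for $\omega=\omega_0$. Let $\eta_i$ be cut-off functions supported in $B^N_{\omega_0}(y_i)$ and equal to $1$ on $B^N_{\omega_0/2}(y_i)$. The Lipschitz map $T_i(y):=y+\eta_i(y)(P_i(y)-y)$ fixes $\mm$ and sends $B^N_{\omega_0/2}(y_i)$ into $\mm$. If $y$ is close enough to $\mm\cap B^N_{\omega_0/4}(y_i)$, then $T_{i-1}\circ\dots\circ T_1(y)\in B^N_{\omega_0/2}(y_i)$. So $\Pi:=T_k\circ\dots\circ T_1$ works.
\end{proof}

\noindent
In particular, two continuous maps $f_0,f_1$ into $\mm$ with $|f_0-f_1|\le d_0$ are homotopic through $\Pi((1-t)f_0+tf_1)$, relative to the set where they agree.

\begin{lemma}[Controlled filling]\label{fill}
Let $I=[0,1]^j$, $j\ge1$, and $\Lambda>0$. There is $\Lambda'\equiv\Lambda'(j,\Lambda,\mm)$ such that every continuous $f\colon I\to\mm$ with $\Lip(f|_{\partial I})\le\Lambda$ agrees on $\partial I$ with a $\Lambda'$-Lipschitz map $w\colon I\to\mm$. If $\pi_j(\mm)$ is finite, $w$ can be chosen homotopic to $f$ relative to $\partial I$.
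\end{lemma}
\begin{proof}
Each such $f$ is homotopic, relative to $\partial I$, to some Lipschitz map: approximate it uniformly by Lipschitz maps into $\R^N$ with the same boundary values, and apply $\Pi$. By the Arzel\`a--Ascoli theorem, the set of all the restrictions $f|_{\partial I}$ contains a finite $d_0$-net $f_1,\dots,f_k$. Fix a Lipschitz extension to $I$ of each $f_i$. The relative homotopy classes of extensions of $f_i$ are in bijection with $\pi_j(\mm)$. If this group is finite, fix a Lipschitz extension in every class.

Given $f$, pick $i$ with $|f-f_i|\le d_0$ on $\partial I$. Surrounding an extension of $f_i$ with the collar $\Pi((1-t)f_i+tf)$ and rescaling produces an extension of $f|_{\partial I}$. This operation is a bijection on relative homotopy classes, with inverse given by the reversed collar. The collar has a Lipschitz constant bounded in terms of $\Lambda$ and $\mm$, and only finitely many extensions were fixed. Both claims follow.
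\end{proof}

\noindent
The next lemma is a version of the standard restriction to generic cells; compare \cite{W,HaL,BPV}.

\begin{lemma}[Generic cells]\label{gen}
Let $U\subset\R^n$ be open, $s>1$ and $u\in W^{1,s}_\loc(U,\mm)$. Fix Borel representatives of $u$, with values in $\mm$, and of $Du$. There are mollifications $u_k=u*\phi_{\epsilon_k}$, $\epsilon_k\to0$, and a Borel function $0\le W\in L^1_\loc(U)$ with the following property. If $I$ is a compact $j$-dimensional box and $\gamma\colon I\to U$ is Lipschitz with $\int_IW\circ\gamma<\infty$, then
\begin{enumerate}
\item[(i)] $u_k\circ\gamma\to u\circ\gamma$ and $(Du_k)\circ\gamma\to(Du)\circ\gamma$ in $L^s(I)$; so $u_k\circ\gamma$ converges in $W^{1,s}(I)$, and uniformly if $j<s$;
\item[(ii)] if $j\le s$, then $\dist(u_k\circ\gamma,\mm)\to0$ uniformly on $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Locally, $\|u*\phi_\epsilon-u\|_{L^s}\le\epsilon\|Du\|_{L^s}$, and for smooth maps the left side is $O(\epsilon^2)$ because $\phi$ is even. By density,
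\[
e_\epsilon:=\epsilon^{-s}|u*\phi_\epsilon-u|^s+|Du*\phi_\epsilon-Du|^s\to0\quad\text{in }L^1_\loc(U).
\]
Exhaust $U$ by open sets $U_k\Subset U$, choose $\epsilon_k$ with $\int_{U_k}e_{\epsilon_k}\le2^{-k}$, and set $W:=|Du|^s+\sum_k\chi_{U_k}e_{\epsilon_k}$. Then $\int_Ie_{\epsilon_k}\circ\gamma\to0$. This gives (i), and also
\[
\int_I\dist(u_k\circ\gamma,\mm)^s=o(\epsilon_k^s).
\]
Since $u$ is bounded, $\Lip(u_k\circ\gamma)=O(1/\epsilon_k)$. If the distance exceeded a fixed positive number at some point, the last integral would be at least a fixed multiple of $\epsilon_k^j\ge\epsilon_k^s$. This proves (ii).
\end{proof}

\section{Finite energy replacement}\label{s3}
\noindent
Let $U\Subset\Omega$ be open with $\diam U\le2$. Let $\mathcal W$ be its Whitney decomposition into closed dyadic cubes $Q$, of side $r_Q$, with
\[
\diam Q\le\dist(Q,\partial U)\le4\diam Q .
\]
Cubes that touch have sides in ratio at most $4$. The concentric cubes $Q^*$ of side $9r_Q/8$ lie in $U$ and have bounded overlap \cite[Chapter VI]{St}. We write $H_Q:=H^-_{Q^*}$.

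\begin{proposition}[Replacement]\label{rep}
Assume \eqref{pq} and \eqref{T}. Let $u\in W^{1,1}_\loc(\Omega,\mm)$ with $H(\cdot,Du)\in L^1_\loc(\Omega)$, and let $\eta\in(0,1]$. There are $w\in u+W^{1,p}_0(U,\R^N)$, with values in $\mm$, and numbers $0\le\omega_Q\le\osc_{Q^*}u$ such that
\begin{equation}\label{r1}
\sup_Q|w-(u)_{Q^*}|+r_Q\Big(\fint_Q|Dw|^q\dx\Big)^{1/q}\le c\,\omega_Q\qquad\text{for all }Q\in\mathcal W,
\end{equation}
\begin{equation}\label{r2}
\sum_Q|Q|H_Q\Big(\frac{\omega_Q}{r_Q}\Big)\le\eta\int_UH(x,Du)\dx+c_\eta\sum_Q\int_{Q^*}H_Q\Big(\frac{u-(u)_{Q^*}}{r_Q}\Big)\dx,
\end{equation}
\begin{equation}\label{r3}
\int_UH(x,Dw)\dx\le c\sum_Q|Q|H_Q\Big(\frac{\omega_Q}{r_Q}\Big)\le c_\eta\int_UH(x,Du)\dx .
\end{equation}
Here $c\equiv c(\data)$ and $c_\eta\equiv c_\eta(\data,\eta)$. We always extend $w$ by $u$ outside $U$.
\end{proposition}

\begin{proof}
For $x\in U$, take a smallest Whitney cube containing $x$, and the closed face of it (of any dimension $0,\dots,n$) that has $x$ in its relative interior. We call the faces so obtained \emph{cells}. Since the dyadic grids refine one another, the relative interiors of the cells partition $U$. Every face of a cube $Q\in\mathcal W$ is a union of at most $c(n)$ cells, and those of positive dimension have side $r_F$ comparable to $r_Q$. Let $X^j$ be the union of the cells of dimension at most $j$, and put
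\[
m:=\min\{[p]-1,n\},\qquad m':=\min\{[q],n\}.
\]

\noindent\textbf{Step 1:} choice of the skeleton.
For $|\xi|<1/(100\sqrt n)$ set $\Phi_\xi(x):=x+\dist(x,\partial U)\,\xi$. This map is $2$-Lipschitz and sends each $Q$ into the interior of $Q^*$. For every Borel function $f\ge0$,
\begin{equation}\label{avg}
\fint f(\Phi_\xi(x))\dd\xi\le c\fint_{Q^*}f\qquad\text{for all }x\in Q .
\end{equation}
Take $u_k$ and $W$ from Lemma \ref{gen} with $s=p$. By \eqref{avg}, for a.e.\ $\xi$ the function $W\circ\Phi_\xi$ is integrable on every cell. As $m<p$, the maps $u_k\circ\Phi_\xi$ then converge locally uniformly on $X^m$ to a continuous $v\colon X^m\to\mm$. On each cell of $X^m$ we have $v=u\circ\Phi_\xi$ and $|Dv|\le2|Du|\circ\Phi_\xi$ a.e. Define
\[
\omega_Q:=\max_{Q\cap X^m}|v-(u)_{Q^*}|\le\osc_{Q^*}u .
\]
On a cell $F$ with $1\le\dim F\le m$, the compactness of Morrey's embedding gives, for $s\in\{p,q\}$, $y\in\R^N$ and $\eta'>0$,
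\[
\max_F|v-y|^s\le\eta'r_F^s\fint_F|Dv|^s+c_{\eta'}\fint_F|v-y|^s .
\]
On vertices this holds trivially without the gradient term. Take $y=(u)_{Q^*}$, sum over the cells in $Q\cap X^m$, and use \eqref{avg}:
\[
\fint H_Q\Big(\frac{\omega_Q}{r_Q}\Big)\dd\xi\le c\eta'\fint_{Q^*}H_Q(Du)\dx+c_{\eta'}\fint_{Q^*}H_Q\Big(\frac{u-(u)_{Q^*}}{r_Q}\Big)\dx .
\]
Multiply by $|Q|$, sum over $Q$ and take $\eta'=\eta/c$. Then \eqref{r2} holds on average in $\xi$, hence for a set of $\xi$ of positive measure. We fix such a $\xi$.

\smallskip\noindent\textbf{Step 2:} cells of dimension at most $m'$.
For a cell $F$ put $o_F:=\diam v(F\cap X^m)$. This quantity is monotone under inclusion, $o_F\le\diam\mm$, and $o_F\le2\omega_Q$ if $F\subset Q$. We construct a continuous $w\colon X^{m'}\to\mm$ and a homotopy $\Gamma\colon X^m\times[0,1]\to\mm$ from $v$ to $w$ such that
\begin{equation}\label{ind}
\begin{aligned}
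\Lip(w|_F)&\le c\,o_F/r_F&&\text{if }1\le\dim F\le m',\\
\diam\Gamma(F\times[0,1])&\le c\,o_F&&\text{if }\dim F\le m .
\end{aligned}
\end{equation}
On $X^0$ let $w=\Gamma(\cdot,t)=v$. Let $F$ have dimension $j\in\{1,\dots,m'\}$, and assume the construction done in lower dimensions. Then
\[
\Lip(w|_{\partial F})\le c\,o_F/r_F .
\]
For $j=1$ this holds because $w=v$ on vertices. For $j\ge2$ it follows from \eqref{ind}, since the path distance on $\partial F$ is comparable to the Euclidean one. Let $y_F$ be the value of $v$ at a vertex of $F$. If $j\le m$, then $\Gamma$ is already prescribed on $Y:=(F\times\{0\})\cup(\partial F\times[0,1])$, and $\Gamma(Y)\subset B^N_{c\,o_F}(y_F)$. We distinguish two cases, with a threshold $d_j\equiv d_j(\data)>0$ so small that the balls in the first case lie in $O$.

\emph{Case $o_F\le d_j$.} Extend $w|_{\partial F}$ by Kirszbraun's theorem to a map of $F$ into $B^N_{c\,o_F}(y_F)$, and compose with $\Pi$. If $j\le m$, then $\Gamma$ is now prescribed on the whole boundary of $F\times[0,1]$, with values in a ball $B^N_{c\,o_F}(y_F)$. Extend it continuously within that ball and compose with $\Pi$. This gives \eqref{ind}.

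\emph{Case $o_F>d_j$.} The second bound in \eqref{ind} is now automatic, and the first reduces to $\Lip(w|_F)\le c/r_F$. Also $\Lip(w|_{\partial F})\le c/r_F$. So Lemma \ref{fill} provides $w|_F$ as soon as $w|_{\partial F}$ has a continuous extension $f\colon F\to\mm$. There are three ranges of $j$.
\begin{itemize}
\item If $j\le m$, extend $\Gamma|_Y$ by means of a retraction of $F\times[0,1]$ onto $Y$, and let $f$ be the resulting map at time $1$. By \eqref{T}, $\pi_j(\mm)$ is finite, so we can take $w|_F$ homotopic to $f$ relative to $\partial F$. The map on $\partial(F\times[0,1])$ given by $\Gamma|_Y$ and $w|_F$ is then null-homotopic. Any extension of it defines $\Gamma$ on $F\times[0,1]$.
\item If $j=[p]$, Lemma \ref{gen} shows that for large $k$ the map $\Pi\circ u_k\circ\Phi_\xi$ is defined on all of $F$ and is within $d_0$ of $v$ on $\partial F$. So $v|_{\partial F}$ extends continuously to $F$. The same then holds for $w|_{\partial F}$, which is homotopic to it through $\Gamma$.
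\item If $[p]<j\le[q]$, then $\pi_{j-1}(\mm)=0$ by \eqref{T}, and $f$ exists.
\end{itemize}
The induction has at most $n$ stages, so all constants depend only on $\data$.

\smallskip\noindent\textbf{Step 3:} the remaining cells.
Successively for $j=m'+1,\dots,n$, extend $w$ to each $j$-cell $F$ so that it is constant along the rays from the centre. As $j>q$,
\[
\int_F|Dw|^q\dd\mathscr H^j\le c\,r_F\int_{\partial F}|Dw|^q\dd\mathscr H^{j-1},
\]
where the gradients are tangential. The resulting map is bounded. It is locally Lipschitz outside a locally finite union of polyhedra of dimension at most $n-[q]-1\le n-2$, and its gradient is in $L^q_\loc(U)$. Hence $w\in W^{1,q}_\loc(U,\mm)$. All its values on $Q$ are taken on $Q\cap X^{m'}$, so \eqref{ind} gives \eqref{r1}.

Since $\omega_Q\le\diam\mm$, from \eqref{r1}, H\"older's inequality and \eqref{freeze} we get
\[
\fint_QH(x,Dw)\dx\le c\sup_{x\in Q}H\Big(x,\frac{\omega_Q}{r_Q}\Big)\le c\,H_Q\Big(\frac{\omega_Q}{r_Q}\Big).
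\]
With \eqref{r2} and \eqref{sp}, this proves \eqref{r3}. Finally, by \eqref{r1} and Poincar\'e's inequality,
\[
\int_U\frac{|w-u|^p}{\dist(x,\partial U)^p}\dx\le c\sum_Q|Q|\Big(\frac{\omega_Q}{r_Q}\Big)^p+c\int_U|Du|^p\dx<\infty .
\]
A function of $W^{1,p}(U)$ with this property lies in $W^{1,p}_0(U)$, as one sees by cutting off at distance $\epsilon$ from $\partial U$.
\end{proof}

\noindent
Until the end of Section \ref{s5}, $u$ is a minimizer as in Theorem \ref{t1}. For $B_r(x_0)\Subset\Omega$ we define $E$, the intrinsic energy $\ee$, and the mean oscillation $\oo_u$ by
\begin{gather*}
E(x_0,r):=\fint_{B_r}H(x,Du)\dx=:H^-_{B_r}\Big(\frac{\ee(x_0,r)}r\Big),\\
\oo_u(x_0,r):=\fint_{B_r}|u-(u)_{B_r}|\dx .
\end{gather*}

\begin{lemma}[Caccioppoli's inequality and higher integrability]\label{cacc}
There is $\delta\equiv\delta(\data)\in(0,1)$ such that, for $B_R(x_0)\Subset\Omega$ with $R\le1$,
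\begin{gather}
E(x_0,R/2)\le c\fint_{B_R}H^-_{B_R}\Big(\frac{u-(u)_{B_R}}R\Big)\dx\le c\,\oo_u(x_0,R)\,H^-_{B_R}\Big(\frac1R\Big),\label{c1}\\
\Big(\fint_{B_{R/2}}H(x,Du)^{1+\delta}\dx\Big)^{1/(1+\delta)}\le c\,E(x_0,R),\label{c2}\\
\ee(x_0,R/2)\le c\,\oo_u(x_0,R)^{1/q},\qquad \oo_u(x_0,R)\le c\,\ee(x_0,R).\label{c3}
\end{gather}
\end{lemma}
\begin{proof}
Let $R/2\le t<s\le R$ and apply Proposition \ref{rep} on $U=B_s$. Minimality gives $\int_{B_s}H(x,Du)\dx\le c\int_{B_s}H(x,Dw)\dx$. Use the first inequality in \eqref{r3}, then \eqref{r2}, and fix $\eta$ small enough to reabsorb:
\[
\int_{B_s}H(x,Du)\dx\le c\sum_Q\int_{Q^*}H_Q\Big(\frac{u-(u)_{Q^*}}{r_Q}\Big)\dx .
\]
If $Q^*$ misses $B_t$, we use \eqref{sp}. Otherwise $r_Q\ge(s-t)/c$, and Jensen's inequality lets us replace $(u)_{Q^*}$ by $(u)_{B_R}$. Therefore
\[
\int_{B_t}H(x,Du)\dx\le c\int_{B_s\setminus B_t}H(x,Du)\dx+\frac{cR^q}{(s-t)^q}\int_{B_R}H\Big(x,\frac{u-(u)_{B_R}}R\Big)\dx .
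\]
As $|u-(u)_{B_R}|\le\diam\mm$, by \eqref{freeze} we may put $H^-_{B_R}$ in the last integral. Hole filling and the iteration lemma \cite[Lemma 6.1]{Giu} give the first inequality in \eqref{c1}. The second follows from \eqref{hom} and the boundedness of $u$. Next, \eqref{c1}, \eqref{sp} and Gehring's lemma give \eqref{c2}. The first bound in \eqref{c3} follows from \eqref{c1} and \eqref{hom}, and the second from the inequalities of Poincar\'e and Jensen.
\end{proof}

\section{Partial regularity result}\label{s4}
\noindent
We first compare $u$ with an unconstrained minimizer of an autonomous functional. Set $\delta':=\delta/(1+\delta)$.

\begin{lemma}[Comparison]\label{comp}
There are $\varepsilon_0,\kappa\in(0,1)$, depending on $\data$, with the following property. Let $B_r(x_0)\Subset\Omega$, $r\le1$, $E:=E(x_0,r)$ and $\varepsilon:=\ee(x_0,r)\le\varepsilon_0$. Then there is a Lipschitz map $h\colon B_{r/4}\to\R^N$ such that
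\begin{equation}\label{k1}
\fint_{B_{r/4}}H(x,Du-Dh)\dx\le c\,(\varepsilon+r)^\kappa E,
\end{equation}
and, for $\varrho\le r/4$,
\begin{equation}\label{k2}
\sup_{B_{r/4}}H(x,Dh)\le cE,\qquad\fint_{B_\varrho}H^-_{B_r}\big(Dh-(Dh)_{B_\varrho}\big)\dx\le c\Big(\frac\varrho r\Big)^\mu E .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\varepsilon>0$. Put $\lambda:=\varepsilon^{1/(n+2)}$ and take $\varepsilon_0$ so small that $\lambda\le1/48$. Let $B^{(i)}:=B_{r/3+i\lambda r}$ and $U:=B^{(4)}\setminus\overline{B^{(-4)}}\subset B_{r/2}\setminus B_{r/4}$. Let $y_0\in\mm$ be a point nearest to $(u)_{B_r}$. By \eqref{c3},
\begin{equation}\label{y0}
\fint_{B_r}|u-y_0|\dx\le c\varepsilon .
\end{equation}
Define $|\cdot|_0$, $H_0$, $G_0$ as in Section \ref{s2} with $a_0:=\inf_{B_r}a$, and let $G(x,z):=H(x,|z|_0)$.

\emph{Replacement in the annulus.} Let $w$ be given by Proposition \ref{rep} on $U$, with $\eta=1$. By \eqref{r3}, \eqref{c2} and H\"older's inequality,
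\begin{equation}\label{ann}
\int_UH(x,Dw)\dx+\sum_Q|Q|H_Q\Big(\frac{\omega_Q}{r_Q}\Big)\le c\lambda^{\delta'}r^nE .
\end{equation}
If $Q$ meets $A:=B^{(3)}\setminus B^{(-3)}$, then $\lambda r/c\le r_Q\le r$. So \eqref{ann} gives $H_0(\omega_Q/r)\le c\lambda^{-n}H_0(\varepsilon/r)$, whence $\omega_Q\le c\lambda^{-n}\varepsilon=c\lambda^2$. By \eqref{y0}, also $|(u)_{Q^*}-y_0|\le c\lambda^2$. By \eqref{r1}, on $A$ the map $w$ takes values in
\[
K:=B^N_\omega(y_0),\qquad\omega:=c\lambda^2 .
\]
We reduce $\varepsilon_0$ so that $\omega\le\omega_0$.

\emph{The competitor.} Let $h$ minimize $\int_{B^{(0)}}G_0(Dh)\dx$ with the trace of $w$, and extend it by $w$ outside $B^{(0)}$. Then $\int_{B^{(0)}}G_0(Dh)\dx\le cr^nE$. The $b(x_0,y_0)$-nearest point projection onto $K$ does not increase $|Dh|_0$. By uniqueness, $h$ takes values in $K$ on $B^{(3)}$. Lemma \ref{ref} gives $H_0(Dh)\le cE$ on $B_{r/4}$, so that
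\begin{equation}\label{lip}
|Dh|\le c\varepsilon/r\quad\text{on }B_{r/4}.
\end{equation}
Lemma \ref{ref} and \eqref{freeze} now yield \eqref{k2}.

On $B^{(2)}$ let $h_*:=h*\phi_{\lambda r}$. This map has values in $K$, and
\begin{equation}\label{moll}
|Dh_*|+\frac{|h_*-h|}{\lambda r}\le\frac{c\omega}{\lambda r}\le\frac{c\lambda}r .
\end{equation}
Take a cut-off function with $\chi_{B^{(1)}}\le\zeta\le\chi_{B^{(2)}}$ and $|D\zeta|\le2/(\lambda r)$, and put $\tilde h:=\zeta h_*+(1-\zeta)h$. By \eqref{freeze}, \eqref{moll} and Jensen's inequality,
\[
\int_{B^{(1)}}G(x,D\tilde h)\dx\le(1+c\lambda^{q-p})\int_{B^{(2)}}G_0(Dh)\dx .
\]
On $S:=B^{(2)}\setminus B^{(1)}$ we have $h=w$ and $h_*=w*\phi_{\lambda r}$. Using \eqref{freeze} and \eqref{moll} again,
\[
\int_SH(x,D\tilde h)\dx\le c\int_S\Big[H(x,Dw)+H_0(Dh_*)+H_0\Big(\frac{h_*-w}{\lambda r}\Big)\Big]\dx\le c\int_UH(x,Dw)\dx .
\]
Let $P\colon K\to\mm$ be given by Lemma \ref{retr} with $b_0=b(x_0,y_0)$. Set $\tilde u:=P\circ\tilde h$ on $B^{(2)}$ and $\tilde u:=w$ elsewhere. Since $P\circ w=w$ on $A$, this is an admissible competitor, equal to $u$ outside $B^{(4)}$. On $B^{(2)}$ we have $|\tilde u-y_0|\le c\omega$ and $|D\tilde u|_0\le(1+c\omega^\sigma)|D\tilde h|_0$. Minimality, \eqref{gb}, \eqref{ann} and the last two displays give
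\begin{equation}\label{up}
\mathcal G(u,B^{(4)})\le\mathcal G(\tilde u,B^{(4)})\le\int_{B^{(0)}}G_0(Dh)\dx+c\Delta,\qquad\Delta:=(\varepsilon+r)^{2\kappa}r^nE,
\end{equation}
where $2\kappa:=\min\{q-p,\sigma,\delta'\}/(n+2)$.

\emph{Conclusion.} By \eqref{gb}, H\"older's inequality, \eqref{c2}, \eqref{y0} and the boundedness of $u$,
\[
\Big|\mathcal G(u,B^{(4)})-\int_{B^{(4)}}G(x,Du)\dx\Big|\le c\int_{B_{r/2}}(r+|u-y_0|)^\sigma H(x,Du)\dx\le c\Delta .
\]
As $w=u$ outside $U$, \eqref{ann} gives $\int_{B^{(0)}}G(x,Dw)\dx\le\mathcal G(u,B^{(4)})+c\Delta$. With \eqref{up}, this means
\[
\int_{B^{(0)}}[G_0(Dw)-G_0(Dh)]\dx+\int_{B^{(0)}}(a(x)-a_0)|Dw|_0^q\dx\le c\Delta .
\]
Both integrals are nonnegative. Since $\int_{B^{(0)}}\partial G_0(Dh)\cdot(Dw-Dh)\dx=0$, from \eqref{conv} and the Cauchy--Schwarz inequality we get
\[
\int_{B^{(0)}}H_0(Dw-Dh)\dx\le c\,(\Delta\,r^nE)^{1/2}=c\,(\varepsilon+r)^\kappa r^nE .
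\]
On $B_{r/4}$ we have $w=u$, and $(a-a_0)|Dh|^q\le c\varepsilon^{q-p}E$ by \eqref{freeze} and \eqref{lip}. These facts and the last two displays prove \eqref{k1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We set
\[
\vartheta:=\frac{\kappa}{2(n+\mu)},\qquad\nu:=\frac{\mu\vartheta}2<\frac12,\qquad\beta:=\frac{\nu}{q(1+\vartheta)},
\]
and argue in three steps.

\smallskip\noindent\textbf{Step 1:} decay of the energy.
We omit the centre from the notation. If $\ee(r)\le\varepsilon_0$ and $\tau\le1/4$, Lemma \ref{comp} gives
\[
E(\tau r)\le c_1\big[1+\tau^{-n}(\ee(r)+r)^\kappa\big]E(r),\qquad c_1\equiv c_1(\data).
\]
Choose $\tau$ with $2c_1\le\tau^{-\nu}$, and then $\varepsilon_1\le\varepsilon_0$ with $(2\varepsilon_1)^\kappa\le\tau^n$. Assume
\begin{equation}\label{small}
r\le\varepsilon_1,\qquad\ee(r)\le\varepsilon_1 .
\end{equation}
Then $E(\tau r)\le\tau^{-\nu}E(r)$. Since $H^-_{B_{\tau r}}\ge H^-_{B_r}$, \eqref{hom} gives $\ee(\tau r)\le\tau^{1-\nu}\ee(r)$, so \eqref{small} holds at the radius $\tau r$. By iteration,
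\begin{equation}\label{mor}
E(tr)\le c\,t^{-\nu}E(r),\qquad\ee(tr)\le c\,t^{1-\nu}\ee(r)\qquad\text{for all }t\in(0,1].
\end{equation}

\noindent\textbf{Step 2:} H\"older continuity of the gradient.
Still assume \eqref{small}. For $t\le1/c$, \eqref{mor} allows us to apply Lemma \ref{comp} on $B_{tr}$, and $\ee(tr)+tr\le c\,t^{1/2}$. With $\varrho:=t^{1+\vartheta}r/4$ we obtain
\[
\fint_{B_\varrho}H^-_{B_r}\big(Du-(Du)_{B_\varrho}\big)\dx\le c\big[t^{\kappa/2-n\vartheta}+t^{\mu\vartheta}\big]E(tr)\le c\,t^\nu H^-_{B_r}\Big(\frac1r\Big).
\]
By Jensen's inequality and \eqref{hom},
\[
\fint_{B_\varrho}|Du-(Du)_{B_\varrho}|\dx\le\frac cr\Big(\frac\varrho r\Big)^\beta .
\]
This extends to all $\varrho\le r$, because $\fint_{B_r}|Du|\dx\le1/r$.

By \eqref{c3} there is $\varepsilon_*\equiv\varepsilon_*(\data)>0$ such that
\begin{equation}\label{crit}
B_R(x_0)\Subset\Omega,\qquad R\le\varepsilon_*,\qquad\oo_u(x_0,R)<\varepsilon_*
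\end{equation}
implies \eqref{small} with $r=R/4$ at every centre in $B_{R/4}(x_0)$. By Campanato's characterization of H\"older continuity, \eqref{crit} therefore implies
\begin{equation}\label{reg}
R\sup_{B_{R/4}}|Du|+R^{1+\beta}[Du]_{0,\beta,B_{R/4}}\le c(\data).
\end{equation}

\noindent\textbf{Step 3:} the singular set.
Let $\Sigma$ be the set of $x_0\in\Omega$ for which \eqref{crit} fails for every $R$. By \eqref{reg}, its complement is exactly the open set of points near which $u$ is continuous, and $Du\in C^{0,\beta}_\loc(\Omega\setminus\Sigma)$. No Lebesgue point of $u$ lies in $\Sigma$, so $|\Sigma|=0$. If $x_0\in\Sigma$, then \eqref{c3} gives, for all small $R$,
\[
c\,E(x_0,R)\ge R^{-p}+\big(\inf\nolimits_{B_R}a\big)R^{-q}.
\]
Hence
\[
\liminf_{R\to0}R^{s(1+\delta)-n}\int_{B_R(x_0)}H(x,Du)^{1+\delta}\dx>0
\]
for $s=p$, and also for $s=q$ if $a(x_0)>0$. This is impossible when $s(1+\delta)\ge n$. Otherwise we use that, for $f\in L^1_\loc$ and $0<t<n$, the set where $\limsup_{R\to0}R^{-t}\int_{B_R}|f|>0$ is $\mathscr H^t$-null; see \cite[Proposition 2.7]{Giu}. Together with \eqref{c2}, this proves \eqref{meas}.
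\end{proof}

\section{Improved estimate for the dimension of the singular set}\label{s5}
\noindent
An inner variation of $u$ may have infinite energy, so the usual monotonicity formula is not available for $u$. We prove it for the blow-up limits instead, and then run Federer's dimension reduction as in \cite{SU,HL}.

\begin{proof}[Proof of Theorem \ref{t3}]
We treat two cases together: $s=q$ and $S:=\Sigma\cap\{a>0\}$; or $s=p$, $q<p+\alpha$ and $S:=\Sigma\cap\{a=0\}$. It suffices to show that $\dim_{\mathscr H}S\le n-[s]-1$. By \eqref{meas} we may assume $s<n$. Suppose that $\mathscr H^t(S)>0$ for some $t>n-[s]-1$. By \cite[2.10.19]{Fe}, at $\mathscr H^t$-a.e.\ $x_0\in S$ the Hausdorff content satisfies
\begin{equation}\label{dens}
\limsup_{r\to0}r^{-t}\mathscr H^t_\infty(S\cap B_r(x_0))>0 .
\end{equation}
Fix such a point. After a linear change of variables, $g(x_0)={\rm Id}$.

\smallskip\noindent\textbf{Step 1:} blow-up limits.
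For $x_k\to x_0$ and $r_k\to0$ put
\[
u_k(x):=u(x_k+r_kx),\qquad a_k(x):=r_k^{p-q}a(x_k+r_kx).
\]
We call $(u_k)$ a \emph{blow-up sequence}; when $s=p$ we also require $a_k(0)\to0$, which holds if $x_k=x_0$. Each $u_k$ minimizes a functional $\mathcal G_k$ of the form \eqref{G}, with coefficient $a_k$. Since $[a_k]_{0,\alpha}\le r_k^{p+\alpha-q}[a]_{0,\alpha}$, all previous estimates hold uniformly in $k$. Locally uniformly, $a_k\to0$ if $s=p$, while $a_k\to\infty$ and $a_k/a_k(0)\to1$ if $s=q$. By \eqref{c1} and \eqref{c2},
\begin{equation}\label{unif}
\frac{|Du_k|^p+a_k|Du_k|^q}{1+a_k(0)}\quad\text{is bounded in }L^{1+\delta}_\loc(\R^n),
\end{equation}
with bounds that, for large $k$, do not depend on the sequence.

Let $\mathcal F$ be the set of $L^1_\loc$-limits of blow-up sequences. It is invariant under translations and dilations. It is bounded in $W^{1,s(1+\delta)}_\loc$ and closed by a diagonal argument, hence compact in $L^1_\loc$. The implication \eqref{crit}$\Rightarrow$\eqref{reg} passes to every $v\in\mathcal F$, because the last inequality in \eqref{crit} is strict. So the singular set $\Sigma(v)$ has the same description as in Step 3 of Section \ref{s4}, and $\mathscr H^{n-s}(\Sigma(v))=0$ by Poincar\'e's inequality.

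Let $v_k\to v$ in $L^1_\loc$, where $(v_k)$ is a blow-up sequence or a sequence in $\mathcal F$. By \eqref{reg}, near any compact set disjoint from $\Sigma(v)$ the maps $v_k$ are eventually regular and converge in $C^1$. With the higher integrability, this gives
\begin{equation}\label{strong}
v_k\to v\ \text{ in }W^{1,s}_\loc,\qquad\limsup_{k\to\infty}\mathscr H^t_\infty(\Sigma(v_k)\cap\overline B_1)\le\mathscr H^t_\infty(\Sigma(v)\cap\overline B_1).
\end{equation}

\noindent\textbf{Step 2:} the limits are stationary.
Let $v\in\mathcal F$ be the limit of $(u_k)$. Let $B$ be a ball of radius $1/4$, and $\psi$ a diffeomorphism equal to the identity outside a compact subset of $B$. With $\mathcal E(v,B):=\int_B|Dv|^s_{x_0,v}\dx$, we claim that
\begin{equation}\label{inner}
\mathcal E(v,B)\le\mathcal E(v\circ\psi,B).
\end{equation}
For $s=q$, divide $\mathcal G_k(u_k,B)\le\mathcal G_k(u_k\circ\psi,B)$ by $a_k(0)$ and use \eqref{strong}.

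For $s=p$, take an open set $U\Subset4B$ that contains $\Sigma(v)\cap\overline{2B}$; its measure can be made as small as we wish. Let $w_k$ be the replacement of $u_k$ on $U$, with $\eta=1$. By \eqref{r3} and \eqref{unif}, $\mathcal G_k(w_k,U)\le C|U|^{\delta'}$, with $C$ independent of $k$ and $U$. For large $k$, the maps $u_k$ are uniformly Lipschitz on a fixed neighbourhood of $\overline{2B}\setminus U$. This neighbourhood contains $Q^*$ for all but finitely many of the Whitney cubes $Q$ that meet $B$. Hence $\omega_Q\le\osc_{Q^*}u_k\le C_Ur_Q$ for all cubes meeting $B$, with $C_U$ independent of $k$. By \eqref{r1}, $(Dw_k)$ is bounded in $L^q(B)$. As $a_k\to0$,
\[
\int_Ba_k|D(w_k\circ\psi)|^q\dx\to0 .
\]
Minimality gives $\mathcal G_k(u_k,B)\le\mathcal G_k(w_k\circ\psi,B)+\mathcal G_k(w_k,U)$. On $B\setminus\psi^{-1}(U)$ we have $w_k\circ\psi=u_k\circ\psi$. On $\psi^{-1}(U)$ the $p$-energy of $w_k\circ\psi$ is at most $C_\psi|U|^{\delta'}$. Letting $k\to\infty$ and then $|U|\to0$ proves \eqref{inner}.

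Differentiate \eqref{inner} along flows and use a partition of unity. For all $X\in C^\infty_c(\R^n,\R^n)$ we find
\[
\int\Big(|Dv|^s_{x_0,v}\operatorname{div}X-s|Dv|^{s-2}_{x_0,v}\,b_{ij}(x_0,v)D_kv^iD_lv^jD_kX^l\Big)\dx=0 .
\]
Radial fields $X$ give the monotonicity formula: for any centre $x_1$ and $\varrho<R$,
\[
\frac{\mathcal E(v,B_R)}{R^{n-s}}-\frac{\mathcal E(v,B_\varrho)}{\varrho^{n-s}}=s\int_{B_R\setminus B_\varrho}\frac{|Dv|^{s-2}_{x_0,v}\,b_{ij}(x_0,v)\,\partial_rv^i\partial_rv^j}{|x-x_1|^{n-s}}\dx .
\]
By \eqref{strong}, every tangent map $\lim_kv(x_1+\varrho_k\,\cdot)$, $\varrho_k\to0$, is an element of $\mathcal F$ with constant energy ratio. It is therefore homogeneous of degree zero.

\smallskip\noindent\textbf{Step 3:} dimension reduction.
By \eqref{dens} and \eqref{strong}, some $v\in\mathcal F$ has $\mathscr H^t(\Sigma(v))>0$. Take a tangent map at a point where $\Sigma(v)$ satisfies \eqref{dens}, along radii that realize the upper limit. In this way we may assume that $v$ is homogeneous. Suppose that $v$ is invariant under translations along a subspace $Y$ with $\dim Y<t$. Then $\mathscr H^t(Y)=0$, so we can repeat the operation at a point $x_1\notin Y$. The new map is homogeneous, is invariant along $Y+\R x_1$, and has a singular set of positive $\mathscr H^t$-measure.

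After finitely many steps $\dim Y\ge t$. The nonempty set $\Sigma(v)$ contains a translate of $Y$ and is $\mathscr H^{n-s}$-null, so $\dim Y<n-s$. Thus $t\le\dim Y\le n-[s]-1$, a contradiction.
\end{proof}

\section{Necessity of the topological condition}\label{s6}
\begin{proof}[Proof of Theorem \ref{t2}]
In case (ii) we take the smallest $j$ for which $\pi_j(\mm)$ is infinite. Put $d:=n-1$ and write $x=(x',t)\in\R^d\times\R$. Let $l:=j+1$ in case (i) and $l:=j$ in case (ii); in both cases $l\le d$. We split $\R^d\ni(\xi,\zeta)\in\R^l\times\R^{d-l}$, and $\|\cdot\|$ denotes the maximum norm. Constants $C$ do not depend on the index $i$ below.

\smallskip\noindent\textbf{Step 1:} the coefficient.
Take a compact, nowhere dense set $Z\subset(0,1)^d$ of measure larger than $1-\varepsilon$. Choose distinct points $c_i\in(0,1)^d\setminus Z$ whose set of accumulation points is $Z$. For sufficiently small radii $\varrho_i\le2^{-i}$, to be fixed below, the cubes $D_i:=\{\|x'-c_i\|\le4\varrho_i\}$ are disjoint and lie in $(0,1)^d$. In $D_i$ we use the coordinates $(\xi,\zeta)=(x'-c_i)/\varrho_i$. Let
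\[
T_i:=\{1<\|\xi\|<2,\ \|\zeta\|<1\},\qquad T_i':=\{\tfrac54\le\|\xi\|\le\tfrac74,\ \|\zeta\|\le\tfrac12\},
\]
and $a(x):=\dist(x',\R^d\setminus\bigcup_iT_i)$. This function is $1$-Lipschitz. On $T_i$ it satisfies $0<a\le\varrho_i$, and on $T_i'$ it satisfies $a\ge\varrho_i/4$.

\smallskip\noindent\textbf{Step 2:} the boundary datum.
Fix a smooth map $\Theta\colon\R^d\to\R^l$ with $\Theta(\xi,\zeta)=\xi$ on $[-2,2]^d$ and $\Theta=(2,0,\dots,0)$ outside $[-3,3]^d$. We shall define maps $\varphi_i\colon\R^d\to\mm$, equal to one fixed point $y_0$ outside $[-3,3]^d$, and set
\[
u_0(x',t):=\varphi_i(\xi,\zeta)\ \text{ if }x'\in D_i,\qquad u_0:=y_0\ \text{ elsewhere}.
\]

\emph{Case} (i). Let $f\colon\mathbb S^j\to\mm$ be Lipschitz and not null-homotopic. Let $e$ be a regular value of $\Theta$ with $\|e\|<1/2$, and put $\varphi_i:=f\big((\Theta-e)/|\Theta-e|\big)$. This map is in $W^{1,p}_\loc$ because $p<j+1$, and it is Lipschitz on $T_i$. Since $d\ge j+1>p\ge q-1$,
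\[
\mathcal H(u_0,\Omega)\le C\sum_i\big(\varrho_i^{d-p}+\varrho_i^{d+1-q}\big)<\infty .
\]

\emph{Case} (ii). For arbitrarily large $\Lambda$ we construct a $C\Lambda$-Lipschitz map $f_\Lambda\colon\R^j\to\mm$, equal to $y_0$ for $\|\xi\|\ge1$.

If $j=1$, only finitely many classes of $\pi_1(\mm,y_0)$ contain a loop of length below a given bound, by the Arzel\`a--Ascoli theorem and Lemma \ref{retr}. So there are classes in which the infimum $\Lambda$ of the lengths is arbitrarily large. Let $f_\Lambda$ be a loop in such a class, of length at most $2\Lambda$ and with constant speed on $[-1,1]$.

If $j\ge2$, the universal cover $\tilde\mm\to\mm$ has finitely many sheets. Its pull-back under $\Pi$ is a finite cover $\tilde O\to O$, and $\tilde O$ is a flat manifold that retracts onto the compact set $\tilde\mm$. Thus $H_j(\tilde\mm;\mathbb Z)$ is finitely generated and is a direct summand of $H_j(\tilde O;\mathbb Z)$. The homotopy groups of $\tilde\mm$ below degree $j$ are finite. By Serre's theorem \cite{Se}, the Hurewicz map $\pi_j(\tilde\mm)\to H_j(\tilde\mm;\mathbb Z)$ then has finite kernel, so its image contains an element of infinite order. Fix $\tilde y_0$ above $y_0$. By de Rham's theorem there are a smooth closed $j$-form $\varpi$ on $\tilde O$ and a Lipschitz map $f_1$ as above whose lift based at $\tilde y_0$ satisfies $\int\tilde f_1^*\varpi=1$. For $\Lambda\in\mathbb N$, tile $[-1,1]^j$ with $\Lambda^j$ rescaled copies of $f_1$. This defines $f_\Lambda$, and
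\begin{equation}\label{deg}
\int_{\R^j}\tilde f_\Lambda^*\varpi=\Lambda^j .
\end{equation}

The assumption on $n$ allows us to fix $\tau$ with
\begin{equation}\label{tau}
1+\frac nq<\tau<\frac{n-1}p .
\end{equation}
Choose $\Lambda_i$ so large that the radii defined by $\Lambda_i=\varrho_i^{1-\tau}$ meet the requirements of Step 1, and put $\varphi_i:=f_{\Lambda_i}\circ\Theta$. Then $u_0=y_0$ on $\{a>0\}$, and $\mathcal H(u_0,\Omega)\le C\sum_i\varrho_i^{d-\tau p}<\infty$.

In both cases the direct method gives a minimizer $u$ of $\mathcal H(\cdot,\Omega)$ among the $\mm$-valued maps of $u_0+W^{1,p}_0(\Omega,\R^N)$. It is a local minimizer. We extend it by $u_0$ to a $W^{1,p}$ map on $\Omega_1:=(0,1)^d\times(-1,1)$.

\smallskip\noindent\textbf{Step 3:} discontinuity on $Z\times(0,1)$.
Suppose that some point of $Z\times(0,1)$ has an open neighbourhood on which $u$ takes values a.e.\ in a ball $K:=B^N_{d_0}(y_1)$, $y_1\in\mm$. It suffices to derive a contradiction. The neighbourhood contains $D_i\times J$ for infinitely many $i$ and a fixed interval $J=[t_0,t_1]\subset(0,1)$. Fix such an $i$. Fine mollifications of $u$ map $D_i\times J$ into the convex set $K\subset O$.

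\emph{Case} (i). Since $a>0$ on $T_i$, we have $u\in W^{1,q}_\loc(T_i\times(-1,1))$. Apply Lemma \ref{gen} there with $s=q\ge j+1$. For a.e.\ $r\in(1,2)$ and $\|\zeta\|<1$, and for $k$ large, $\Pi\circ u_k$ is defined on
\[
\{\|\xi\|=r\}\times\{\zeta\}\times[-\tfrac12,t_1],
\]
which is a finite union of $(j+1)$-dimensional boxes. It is a homotopy of maps from a $j$-sphere into $\mm$. At $t=-1/2$ it is uniformly close to $\xi\mapsto f((\xi-e)/|\xi-e|)$, so it is not null-homotopic. At $t=t_1$ it factors through $K$, so it is null-homotopic. This is a contradiction.

\emph{Case} (ii). Let $I:=\{\|\xi\|\le7/4\}$ and $A:=\{5/4\le\|\xi\|\le7/4\}$. Apply Lemma \ref{gen} on $\Omega_1$ with $s=p\ge j+1$. For a.e.\ $\zeta$ with $\|\zeta\|\le1/2$, and for $k$ large, the smooth map
\[
v_k(\xi,t):=u_k(c_i+\varrho_i(\xi,\zeta),t),\qquad(\xi,t)\in I\times[-\tfrac12,t_1],
\]
stays within distance $d_0$ of $\mm$. It satisfies $|D_\xi v_k|\le\varrho_i|Du_k|$ and $|\partial_tv_k|\le|Du_k|$. Moreover $v_k(\cdot,-1/2)$ is a mollification of $f_{\Lambda_i}$, equal to $y_0$ on $A$. We claim that, with $Du$ evaluated on this slice,
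\begin{equation}\label{key}
\Lambda_i^j\le C\varrho_i^{j-1}\int_0^{t_1}\!\!\int_A(1+|Du|^j)\dd\xi\dd t .
\end{equation}
Here $C$ may depend on $J$ and $K$, but not on $\zeta$. We shall use that $Du_k\to Du$ in $L^p$ on the slice, and that $Du=0$ for $\xi\in A$ and $t<0$.

Let $j=1$ and $r\in[5/4,7/4]$, and consider $\Pi\circ v_k$ on $[-r,r]\times[-1/2,t_1]$. The bottom side is a loop in the class of $f_{\Lambda_i}$, hence so is the path along the other three sides. The top side can be replaced by the image under $\Pi$ of a segment in $K$. By the definition of $\Lambda_i$,
\[
\Lambda_i\le C+C\int_{-1/2}^{t_1}\big(|\partial_tv_k(r,t)|+|\partial_tv_k(-r,t)|\big)\dd t .
\]
Integrating in $r$ and letting $k\to\infty$ gives \eqref{key}.

Let $j\ge2$. Lift $v_k$ to a map $\tilde v_k$ into $\tilde O$ that equals $\tilde y_0$ on the connected set $A\times\{-1/2\}$. Its values lie in a fixed compact set, on which $\varpi$ is bounded. Take a smooth function $\chi(\xi)$, supported in the interior of $I$ and equal to $1$ on $I\setminus A$, and define the flux
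\[
\Phi_k(t):=\int_I\chi\;\tilde v_k(\cdot,t)^*\varpi .
\]
By \eqref{deg}, $\Phi_k(-1/2)\to\Lambda_i^j$. Since $\varpi$ is closed, Stokes' theorem gives
\[
|\Phi_k(t)-\Phi_k(-\tfrac12)|=\Big|\int_{I\times[-1/2,t]}{\rm d}\chi\wedge\tilde v_k^*\varpi\Big|\le C\varrho_i^{j-1}\int_{-1/2}^{t_1}\!\int_A|Du_k|^j\dd\xi\dd t .
\]
For $t\in J$, the map $\tilde v_k(\cdot,t)$ takes values in one of the finitely many sheets above $K$. There $\varpi$ has a bounded primitive, by Poincar\'e's lemma. Integrating by parts,
\[
|\Phi_k(t)|\le C\varrho_i^{j-1}\int_A|Du_k|^{j-1}\dd\xi\qquad\text{for }t\in J .
\]
Add the last two estimates, average over $t\in J$ and let $k\to\infty$. This gives \eqref{key}.

Finally, average \eqref{key} in $\zeta$. As $a\ge\varrho_i/4$ on $T_i'$, we have
\[
\fint_{T_i'\times(0,1)}|Du|^q\dx\le C\varrho_i^{-n}\,\mathcal H(u,\Omega).
\]
By H\"older's inequality,
\[
\varrho_i^{j-\tau j}=\Lambda_i^j\le C\varrho_i^{j-1-nj/q}
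\]
for infinitely many $i$. Since $\varrho_i\to0$, this forces $\tau\le1/j+n/q$, which contradicts \eqref{tau}.
\end{proof}

\end{document}
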